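# Characteristic classes of Morin maps without a spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sadykov's theorem describing the characteristic classes of oriented Morin maps of positive relative dimension $d$, including the ranks and the generators. The computation reduces to the cochain complex of an interval and two determinants. It also corrects the ranks when $d$ is even and $d\ne4$.

## 1. Introduction

Fix $d\ge1$. A germ $(\mathbb R^{N+d},0)\to(\mathbb R^N,0)$ is *Morin of type $A_k$* if in suitable coordinates it is
$$(y,x,u)\mapsto(\pm y_1^2\pm\dots\pm y_d^2\pm x^{k+1}+u_1x+\dots+u_{k-1}x^{k-1},\ u),\qquad u\in\mathbb R^{N-1}.$$
Let $M_N(r)$ be the space of germs that are submersions or Morin of type $A_k$ with $1\le k\le r$. The $N$th space of the spectrum $\mathbf A_r$ is the Thom space of the canonical $N$-plane bundle $\xi$ over $ESO(N)\times_{SO(N)}M_N(r)$. This is the classifying spectrum for oriented cobordism of maps with these singularities [S1, §12], [S2].

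**Previous results.** The main theorem of Sadykov [S1, Theorem 6.2] says that $H^*(\Omega^\infty\mathbf A_r;\mathbb Q)$ is free graded-commutative, and lists its generators and their number in each degree. His proof is the only one I know. It finds the symmetry groups of all Morin germs and then computes the differentials of Kazarian's spectral sequence, with signs, using several auxiliary coverings. The answer takes the form of eighteen theorems [S1, Theorems 19.1–21.6]. The analogous computation for $d<0$ is due to Szűcs [Sz].

**What is new.** We give one argument for all $d\ge1$ and $1\le r\le\infty$, using no result of [S1]. After replacing map germs by polynomials in $d+1$ variables, we use two observations.

* All the singularities worse than $A_r$, taken together, form a smooth submanifold that retracts onto a space of quadratic forms. So the intermediate strata never have to be examined.
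* The remaining coboundary map splits, one monomial at a time, into cochain complexes of intervals.

One qualification is necessary. The rank formulas printed in [S1] are false when $d$ is even, $d\ne4$ and $r\ge2$. In those cases we prove corrected formulas. In all other cases we recover the formulas of [S1], up to misprints. Section 8 gives the comparison and explicit counterexamples.

**Borrowed ideas.** The use of Borel constructions on jets of functions is due to Kazarian [K]. The decomposition into chambers and walls in §5 is the one used for generalized Morse functions by Igusa [I] and by Botvinnik and Madsen [BM].

## 2. The theorem

Put $n=d+1$, $h=\lfloor n/2\rfloor$ and $\varepsilon=(-1)^d$. Cohomology has coefficients in a field $\mathbb F$ of characteristic different from $2$.

At a singular germ, the Hessian splits the $n$-dimensional kernel of the differential into a negative part $E_-$, a positive part $E_+$ and possibly a null line $L$. Let $a$ and $b$ be the dimensions of $E_-$ and $E_+$. Let $p_i$ and $p_i'$ be their Pontryagin classes, and let $e$ be the Euler class of $E_-\oplus E_+$. Put
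$$P(a)=\mathbb F[p_1,\dots,p_{\lfloor a/2\rfloor}],\qquad P(a,b)=\mathbb F[p_1,\dots,p_{\lfloor a/2\rfloor},p'_1,\dots,p'_{\lfloor b/2\rfloor}].$$
The space $eP(a,b)$ is a copy of $P(a,b)$ shifted up by $a+b$ if $a$ and $b$ are both even, and is zero otherwise.

Write $Q\mapsto\bar Q$ for the involution $p_i\leftrightarrow p_i'$, and $P^\pm(a,a)$ for its eigenspaces. For $a\ne b$ we set $P^\pm(a,b)=P(a,b)$. Define
$$T_r(a,b)=P^+(a,b),\quad P^-(a,b),\quad eP^-(a,b),\quad eP^+(a,b)$$
for $r\equiv0,1,2,3\pmod 4$ respectively. Finally, let
$$R=\mathbb F[p_1,\dots,p_h,p_1',\dots,p_h']\big/(p_ip_j':\ i+j>h),$$
with eigenspaces $R^\pm$. Let $R_0^+\subset R^+$ consist of the elements that vanish when all the unprimed variables are set to zero.

Let $U_a$ be the Thom class of the fold stratum of index $a$. Let $V_a^\pm$ be the Thom classes of the $A_r$-strata of index $a$ with leading term $\pm x^{r+1}$. These classes are defined precisely, on finite covers, in §5 and §6.

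**Theorem.** (a) *For $2\le r\le\infty$, the space $H^*(\mathbf A_r)$ is the direct sum of the following families. Each family is isomorphic to its parameter space.*

| | Classes | Parameters | Degree |
|---|---|---|---|
| (i) | Pontryagin polynomials $Q(-\xi)$ | $Q\in P(d)$ | $\deg Q$ |
| (ii) | $\sigma_Q=\sum_{a\le h}U_aQ$ | $Q\in R^-$ for $d$ odd, $Q\in R_0^+$ for $d$ even | $n+\deg Q$ |
| (iii) | $I_{Q,a}=U_aeQ$, if $d$ is odd | $a\le h$ even, $Q\in P^+(a,n-a)$ | $2n+\deg Q$ |
| (iv) | $(V_a^+-V_a^-)z$, if $r<\infty$ | $a\le d/2$, $z\in T_r(a,d-a)$ | $d+r+\deg z$ |

*The formulas in* (ii) *and* (iii) *define classes on $(\mathbf A_1,\mathbf A_0)$, and these extend uniquely to $(\mathbf A_\infty,\mathbf A_0)$.*

(b) *The space $H^*(\mathbf A_1)$ is the direct sum of* (i) *and the spaces $U_a(P^-\oplus eP^+)(a,n-a)$ for $0\le a\le h$, with $a=0$ omitted when $d$ is even.*

(c) *For $1\le r\le\infty$, the rational cohomology of each component of $\Omega^\infty\mathbf A_r$ is the free graded-commutative algebra on $H^{>0}(\mathbf A_r;\mathbb Q)$. Thus it is polynomial on the even generators and exterior on the odd ones.*

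To read off the ranks, write $[V]$ for the Poincaré series of $V$. Then $[P(a)]=\prod_{1\le i\le a/2}(1-t^{4i})^{-1}$, $[P(a,b)]=[P(a)][P(b)]$ and
$$[P^\pm(a,a)](t)=\tfrac12\big([P(a)](t)^2\pm[P(a)](t^2)\big).$$

Say that a monomial has *type* $(i,j)$ if $i$ and $j$ are its largest unprimed and primed indices, taken to be $0$ if there is none. The monomials with $i+j\le h$ form a basis of $R$. For such a monomial at most one of $i,j$ exceeds $h/2$, so
$$R^\pm=P^\pm(h,h)\ \oplus\bigoplus_{h/2<j\le h}\{Q\pm\bar Q:\ Q\in p_j'P(2h-2j,2j)\}.\tag{1}$$
We shall see in §5 that $[R_0^+]=[R^+]-[P(d)]$ for even $d$. Hence (a) gives
$$\begin{aligned}[H^*(\mathbf A_r)]={}&[P(d)]+t^n\sum_{h/2<j\le h}t^{4j}[P(2h-2j,2j)]+D\\&+t^{d+r}\sum_{0\le a\le d/2}[T_r(a,d-a)].\end{aligned}\tag{2}$$
The last sum is omitted for $r=\infty$, and
$$D=\begin{cases}t^n[P^-(h,h)]+t^{2n}\sum_{a\le h,\ a\text{ even}}[P^+(a,n-a)],&d\text{ odd},\\[2pt] t^n\big([P^+(h,h)]-[P(d)]\big),&d\text{ even}.\end{cases}$$

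**Standard facts.** We use equivariant cohomology and the Thom isomorphism, with twisted coefficients where needed. If $\Lambda\subset\Gamma$ is a normal subgroup of index $2$ or $4$, the transfer gives $H_\Gamma^*=(H_\Lambda^*)^{\Gamma/\Lambda}$. From the cohomology of $BSO(a)$ [MS, §15] it follows that, for $a+b\ge1$,
$$H^*B(O(a)\times O(b))=P(a,b),\qquad H^*B\,S(O(a)\times O(b))=(P\oplus eP)(a,b).\tag{3}$$

## 3. A space of polynomials

Let $r$ be finite and fix $m\ge\max(2,r+1)$. The group $G=O(n)$ acts on the polynomials $f\colon(\mathbb R^n,0)\to(\mathbb R,0)$ of degree at most $m$ by
$$g\cdot f=\det(g)\,f\circ g^{-1}.$$
Let $X$ be the open set of those $f$ for which $df(0)\ne0$ or the Hessian at $0$ has nullity at most one.

Let $X_r\subset X$ consist of those $f$ that are regular at $0$ or have a critical point of type $A_k$ there, with $k\le r$. Type $A_k$ means $\pm y_1^2\pm\dots\pm y_d^2\pm x^{k+1}$ in suitable coordinates. Put $Z_r=X\setminus X_r$.

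For $0\le a\le d$ put
$$q_a=-y_1^2-\dots-y_a^2+y_{a+1}^2+\dots+y_d^2,\qquad \nu_r=\langle y_1,\dots,y_d,x,x^2,\dots,x^{r+1}\rangle .$$
In particular $\nu_0$ is the space of linear forms. It is the normal space of the submanifold $Z_0=\{df(0)=0\}\subset X$.

**Lemma 1.** *For $r\ge1$, the set $Z_r$ is a closed submanifold of $X$. It deformation retracts equivariantly onto the union of the orbits $Gq_a$, $0\le a\le d/2$. Its normal space at $q_a$ is $\nu_r$.*

*For $r\ge2$, the manifold $Z_{r-1}$ is an equivariant line bundle with zero section $Z_r$ and fibre $q_a+\mathbb Rx^{r+1}$ over $q_a$.*

*Proof.* The set $Z_1$ is the hypersurface of $Z_0$ on which a simple eigenvalue of the quadratic part vanishes. For $f\in Z_1$ choose orthonormal coordinates $x$ on the null line $L$ and $y$ on $L^\perp$. The direction $x^2$ is normal to $Z_1$ in $Z_0$.

The equations $\partial f/\partial y=0$ define a curve $y=\phi(x)=O(x^2)$. Write
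$$f(\phi(x),x)=c_3x^3+c_4x^4+\cdots.$$
By the Morse lemma with parameters, $f$ has type $A_k$ exactly when $c_{k+1}$ is the first nonzero coefficient. Thus $Z_r=\{c_3=\dots=c_{r+1}=0\}\subset Z_1$.

Adding $sx^j$ to $f$, for $3\le j\le m$, leaves $\phi$ unchanged. It therefore adds $s$ to $c_j$ and fixes the other coefficients. This shows that $Z_r$ is a submanifold with the stated normal space. It also shows that $f\mapsto f-c_{r+1}x^{r+1}$ is a line bundle projection $Z_{r-1}\to Z_r$.

The homotopy $s^{-2}f(sv)$, $0\le s\le1$, multiplies $c_j$ by $s^{j-2}$. So it retracts $Z_r$ onto the quadratic forms of nullity one. Now move the nonzero eigenvalues linearly to $\pm1$, and note that $Gq_a=Gq_{d-a}$. ∎

## 4. Reduction to polynomials

We use the classical recognition criterion for Morin germs ([Mo], [Ma]; see also [AGV, §9]). Consider a germ
$$(v,u)\mapsto(f(v,u),u),\qquad v\in\mathbb R^n,\ u\in\mathbb R^{N-1},\tag{4}$$
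and put $f_0=f(\cdot,0)$. The germ is Morin of type $A_k$ if and only if $f_0$ has type $A_k$ and the functions $1$ and $\partial f/\partial u_i(\cdot,0)$ span the $k$-dimensional Jacobian algebra of $f_0$. Moreover, membership in $M_N(r)$ is an open condition on the $(r+1)$-jet. We may therefore regard $M=M_N(r)$ as an open set of $m$-jets.

**Lemma 2.** *There are isomorphisms $H^*(\mathbf A_r)\cong H_G^*(X_r)$, compatible with the inclusions for different $r$ and with the exact sequences of the resulting pairs.*

*Proof.* By the Thom isomorphism, $H^*(\mathbf A_r)=\varprojlim_N H^*_{SO(N)}(M)$. Write $\approx$ for an isomorphism in a range of degrees that tends to infinity with $N$.

*Step 1: choose a line in the target.* Let $\widetilde M$ be the space of pairs $(F,\ell)$, where $F\in M$ and $\ell\subset\mathbb R^N$ is a line with $\ell+\operatorname{im}dF=\mathbb R^N$. The projection $\widetilde M\to M$ is a submersion. Over the closed submanifold of singular jets it is a bundle with fibre $\mathbb R^{N-1}$. Over the complement it is a bundle with fibre $\mathbb{RP}^{N-1}$, which is $\mathbb F$-acyclic below degree $N-1$. The Thom isomorphism and the five lemma give
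$$H^*_{SO(N)}(M)\approx H^*_{SO(N)}(\widetilde M).$$

*Step 2: put the germ in the form* (4). Let $B$ be the space of pairs consisting of a line $\ell$ and an $m$-jet of a submersion $(\mathbb R^{N+d},0)\to(\ell^\perp,0)$. Map $\widetilde M$ to $B$ by $(F,\ell)\mapsto(\ell,\mathrm{pr}_{\ell^\perp}F)$. This map is equivariant for the product of $SO(N)$ with the Lie group of $m$-jets of source diffeomorphisms. That product acts transitively on $B$ by the implicit function theorem, so the map is a fibre bundle. Its fibre is the set $\mathcal U\subset M$ of jets of the form (4).

Shrinking the nonlinear terms and using polar decomposition, we deformation retract $B$ onto the orbit $(SO(N+d)\times SO(N))/\Pi$, where
$$\Pi=\{(g\oplus\gamma,\ \det g\oplus\gamma):\ g\in O(n),\ \gamma\in O(N-1),\ \det g=\det\gamma\}.$$
So the $SO(N)$-equivariant inclusion $(SO(N+d)\times SO(N))\times_\Pi\mathcal U\subset\widetilde M$ is a homotopy equivalence. Therefore
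$$H^*_{SO(N)}(\widetilde M)=H_\Pi^*(SO(N+d)\times\mathcal U).$$

*Step 3: forget the parameters.* The map $\mathcal U\to X_r$, $f\mapsto f_0$, is equivariant for the projection $\Pi\to G$. By the criterion, $\mathcal U$ is obtained from a vector bundle over $X_r$ by removing a closed semialgebraic set. Over a point of type $A_k$, this set is where an $(N-1)\times(k-1)$ matrix of independent coordinates fails to have full rank. Its codimension is thus at least $N-r+1$. Hence
$$H_\Pi^*(SO(N+d)\times\mathcal U)\approx H_\Pi^*(SO(N+d)\times X_r)=H_G^*\Big(\frac{SO(N+d)}{SO(N-1)}\times X_r\Big)\approx H_G^*(X_r).$$
In the middle we divided by the kernel $SO(N-1)$ of $\Pi\to G$. The resulting Stiefel manifold is $(N-2)$-connected.

All these maps commute with $F\mapsto F\times\mathrm{id}_{\mathbb R}$ and with the inclusions in $r$. The lemma follows. ∎

These maps preserve singularity types and Hessians and are transverse to the strata, so they preserve the classes named in §2. If $K$ and $\eta$ are the bundles associated with $g$ and $\gamma$, then $\xi=\det K\oplus\eta$ and $K\oplus\eta$ is trivial. So the Pontryagin classes of $-\xi$ become those of $K$.

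## 5. The cohomology of $X$ and $X_1$

### Critical points

We work first with $G'=SO(n)$. It preserves an orientation of $\nu_0$, whose Thom class we call $U$. Then
$$H_{G'}^*(X,X_0)=U\cdot H_{G'}^*(Z_0),\qquad H_{G'}^*(X_1,X_0)=U\cdot H_{G'}^*(Z_0\setminus Z_1).$$
The index of the Hessian divides $Z_0\setminus Z_1$ into *chambers* $C_0,\dots,C_n$. It divides the hypersurface $Z_1$ into *walls* $W_0,\dots,W_d$. The wall $W_a$ has $C_a$ on one side and $C_{a+1}$ on the other. Let $U_a$ be the component of $U$ along $C_a$.

The homotopies in Lemma 1 retract each chamber and each wall onto the $G'$-orbit of a quadratic form. The stabilizer is $S(O(a)\times O(n-a))$ for $C_a$. For $W_a$ it is $S(O(a)\times O(d-a)\times O(1))\cong O(a)\times O(d-a)$. By (3), the coboundary of the pair $(Z_0,Z_0\setminus Z_1)$ is
$$\delta\colon\bigoplus_{a=0}^n(P\oplus eP)(a,n-a)\longrightarrow\bigoplus_{a=0}^dP(a,d-a),\qquad(\delta z)_a=z_a|_{W_a}-z_{a+1}|_{W_a}.$$
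Here we restrict to a parallel copy of the wall inside the chamber. On such a copy the line $L$ is added to $E_+$ or to $E_-$. Since $2$ is invertible, a line summand does not change Pontryagin classes and makes the Euler class vanish. So restriction sends $p_i\mapsto p_i$, $p_i'\mapsto p_i'$ and $e\mapsto0$, where variables that are out of range become zero.

Thus $\delta$ kills the summands $eP$, and the rest of it splits as a direct sum over monomials. A monomial of type $(i,j)$ occurs
$$\text{on }C_a\iff 2i\le a\le n-2j,\qquad\qquad\text{on }W_a\iff2i\le a<n-2j.$$
*Its summand is therefore the cellular cochain complex of the interval $[2i,n-2j]$, with chambers as vertices and walls as edges.* This interval is nonempty exactly when $i+j\le h$. Consequently $\delta$ is onto, and
$$H_{G'}^*(Z_0)=\ker\delta=R\oplus\bigoplus_{a=0}^neP(a,n-a).$$

The nontrivial element of $G/G'$ changes the sign of the function and the orientation of $\mathbb R^n$. It therefore acts by
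$$C_a\leftrightarrow C_{n-a},\qquad p_i\leftrightarrow p_i',\qquad e\mapsto-e,\qquad U\mapsto(-1)^{n+1}U=\varepsilon U.$$
We take invariants, remembering that $e=0$ unless $d$ is odd:
$$H_G^*(X,X_0)=UR^\varepsilon\oplus\bigoplus_{a\le h}U_aeP^+(a,n-a),\tag{5}$$
$$H_G^*(X_1,X_0)=\bigoplus_{a\le h}U_a(P^-\oplus eP^+)(a,n-a).\tag{6}$$
An invariant class is named here by its components with $a\le h$. Restriction embeds (5) in (6) and takes $UQ$ to $\sigma_Q$.

### Regular points

The space $X_0$ retracts onto the unit sphere of $\nu_0$, which is $G/(SO(d)\times O(1))$. So $H_G^*(X_0)=H^*BSO(d)$. Its subring $P(d)$ extends over $X$ by means of the Pontryagin classes of $K$.

If $d$ is odd, this subring is everything. Then $H_G^*(X)$ and $H_G^*(X_1)$ are obtained by adding $P(d)$ to (5) and (6).

If $d$ is even, then $H_G^*(X_0)=P(d)\oplus\chi P(d)$, where $\chi$ is the Euler class of the tangent bundle of the sphere. The coboundary of $(\nu_0,\nu_0\setminus0)$ is, up to sign, integration over the sphere followed by multiplication by $U$. It sends $\chi$ to $\pm2U$. Pulling back along $f\mapsto df(0)$, we find that the coboundary of $(X,X_0)$ is
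$$\chi Q\mapsto\pm2U\,w(Q),\qquad w\colon P(d)\to R^+,\quad w(p_k)=\sum_{i+j=k}p_ip_j',$$
where $w$ is a ring homomorphism and $p_0=p_0'=1$.

Restriction to $C_0$ sets the unprimed variables to zero. It maps $R^+$ to $P(0,n)\cong P(d)$ and is a left inverse of $w$. Hence $w$ is injective and
$$R^+=w(P(d))\oplus R_0^+.$$
So for both pairs the kernel of the coboundary is $P(d)$. The cokernel is obtained by replacing $R^+$ by $R_0^+$ in (5), and by omitting $a=0$ in (6).

For both parities we have proved (b), and we have shown that
$$H_G^*(X)=\text{(i)}\oplus\text{(ii)}\oplus\text{(iii)}.\tag{7}$$

## 6. The cohomology of $X_r$

Let $2\le r<\infty$. By Lemma 1,
$$H_G^*(X,X_r)=\bigoplus_{a\le d/2}H_{\Gamma_a}^*(\nu_r,\nu_r\setminus0),$$
where $\Gamma_a\subset G$ is the stabilizer of $q_a$. Fix $a$ and put $b=d-a$.

The homomorphism $\Gamma_a\to\{\pm1\}^2$, $g\mapsto(\det g,g|_L)$, has kernel $\Lambda=S(O(a)\times O(b))$. This kernel preserves an orientation of $\nu_r$, with Thom class $V_a$ of degree $d+r+1$. By (3),
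$$H_\Lambda^*(\nu_r,\nu_r\setminus0)=V_a(P\oplus eP)(a,b).$$

The quotient $\Gamma_a/\Lambda$ has the following generators. Each multiplies $V_a$ by its determinant on $\nu_r$.

* The element $\alpha$ changes the signs of $x$ and $y_d$. It fixes $p_i$ and $p_i'$ and negates $e$. Its determinant on $\nu_r$ is $-(-1)^{1+2+\dots+(r+1)}=(-1)^{\lfloor r/2\rfloor}$.
* If $a=b$, there is also an element $\beta\in O(n)$ of determinant $-1$ that fixes $L$ pointwise and interchanges $E_-$ and $E_+$. It interchanges $p_i$ and $p_i'$ and negates $e$. Since $d$ is even, its determinant on $\nu_r$ is $-(-1)^{d+r+1}=(-1)^r$.

Invariance under $\alpha$ selects $V_aP$ for $r\equiv0,1$ and $V_aeP$ for $r\equiv2,3\pmod4$. Invariance under $\beta$ then selects symmetric polynomials for $r\equiv0,3$ and antisymmetric ones for $r\equiv1,2$. Therefore
$$H_G^*(X,X_r)=\bigoplus_{a\le d/2}V_a\,T_r(a,d-a).\tag{8}$$

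We now show that every class in (8) is a coboundary. The last assertion of Lemma 1 and the Thom isomorphism for $Z_{r-1}$ identify the exact sequence of $(X,X_r,X_{r-1})$ with the sum over $a$ of the $\Gamma_a$-equivariant sequences of
$$(\nu_r,\ \ \nu_r\setminus0,\ \ \nu_r\setminus\mathbb Rx^{r+1}).$$
Let $V_a^\pm$ be the $\Lambda$-equivariant Thom classes of the two rays of $\mathbb Rx^{r+1}\setminus0$. We coorient both rays by the same orientation of $\nu_{r-1}$, chosen so that their coboundaries are $\pm V_a$.

The group $\Gamma_a$ preserves $V_a^+-V_a^-$ up to sign. Since the coboundary is equivariant, this sign is the one by which it acts on $V_a$. Hence for $z\in T_r(a,b)$ the class $(V_a^+-V_a^-)z$ is invariant. It defines an element of $H_G^*(X_r,X_{r-1})$ with coboundary $2V_az$.

So the coboundary $H_G^*(X_r)\to H_G^{*+1}(X,X_r)$ maps the family (iv) isomorphically onto (8). The exact sequence of the pair gives
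$$H_G^*(X_r)=H_G^*(X)\oplus\text{(iv)}.$$
Together with (7) and Lemma 2, this proves (a) for finite $r$.

Increasing $m$ only multiplies $X$ and $X_r$ by a vector space, and (8) vanishes in degrees at most $d+r$. Therefore
$$H^*(\mathbf A_\infty)=\varprojlim_r H^*(\mathbf A_r)=H_G^*(X).$$
In the same way $H^*(\mathbf A_\infty,\mathbf A_0)$ is given by (5). This proves (a) for $r=\infty$, as well as the assertion about unique extensions.

## 7. The infinite loop space

Take $\mathbb F=\mathbb Q$. By (a) and (b), a homogeneous basis $\{z\}$ of $H^*(\mathbf A_r)$ has finitely many elements in each degree. It defines a map
$$\mathbf A_r\to\prod_z\Sigma^{\deg z}H\mathbb Q.$$
By Serre's theorem that rational stable homotopy equals rational homology, this map is an isomorphism on rational homotopy groups. So is the induced map of connected $H$-spaces
$$\Omega_0^\infty\mathbf A_r\to\prod_{\deg z>0}K(\mathbb Q,\deg z).$$
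The latter is therefore an isomorphism on rational cohomology. The algebra $H^*(K(\mathbb Q,i);\mathbb Q)$ is polynomial on one generator for even $i$ and exterior on one generator for odd $i$. All components of $\Omega^\infty\mathbf A_r$ are homotopy equivalent. This proves (c) and completes the proof of the theorem. ∎

For a closed manifold $Y$, the same map of spectra gives
$$[S^d\wedge Y_+,\Omega^\infty\mathbf A_r]\otimes\mathbb Q\cong\bigoplus_zH^{\deg z-d}(Y;\mathbb Q).$$
The bordism principle ([S2], [S1, §23]) identifies the left side with the rational oriented cobordism group of maps to $Y$ with singularities at most $A_r$. So the listed classes determine the rational cobordism class of such a map.

## 8. Comparison with the printed formulas

Our $P^+$ and $P^-$ are the spaces $\mathcal{SP}$ and $\mathcal{AP}$ of [S1]. We coorient folds by $K^*$, whereas [S1] uses $K$. The Hessian identifies the two with determinant of sign $(-1)^a$, so $U_a=(-1)^aU_{a,n-a,1}$. The generators then correspond as follows.

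* The first summand of (1) gives the classes $\sigma_Q$ of [S1].
* The other summands of (1) give the classes $\tau_{j,Q}=\sum_{a\le n-2j}U_aQ$, because $\bar Q$ vanishes on $C_a$ for $a\le h$.
* Family (iii) consists of the classes $I_{Q,a}$ and $I_Q$.
* Family (iv) consists of the classes $U^+_{a,b,r}z-U^-_{a,b,r}z$ when $r$ is odd and $a<b$. Otherwise $\alpha$ or $\beta$ interchanges the two rays, there is only one stratum, and the class is $U_{a,b,r}z$.

For odd $d$, and for $r=1$, our ranks are those of [S1] once three misprints are corrected. In §20 there, $\mathfrak p(2j,d+1-j)$ should be $\mathfrak p(2j,d+1-2j)$, and the limit $d'-1/2$ should be $(d'-1)/2$. In Theorem 21.1, the first term should not have the factor $t^{d+1}$.

For even $d$ and $r\ge2$, the formulas of [S1] are (2) without the term
$$D=t^n\big([P^+(h,h)]-[P(d)]\big).$$
The omission comes from [S1, Lemma 16.7], which asserts that the Whitney map $P(d)\to P^+(h,h)$ is an isomorphism when $4$ divides $d$. The same cancellation is made for $d\equiv2\pmod4$.

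For $d=4$ the assertion is true. Then $D=0$, and the $\tau$-classes span a complement of $w(P(d))$ in $R^+$, so they may replace $R_0^+$ in (ii). For every other even $d$ it is false:

| $d$ | Degree | $\dim P(d)$ | $\dim P^+(h,h)$ |
|---|---|---|---|
| $2$ | $4$ | $1$ | $0$ |
| $6$ | $12$ | $3$ | $2$ |
| $\ge8$ | $8$ | $2$ | $3$ |

For example, when $d=8$ the class $\sigma_{p_1p_1'}\in H^{17}(\mathbf A_\infty)$ is nonzero, whereas [S1, Theorem 19.6] has no class of odd degree below $21$. When $d=2$ we obtain $H^*(\mathbf A_\infty;\mathbb Q)=\mathbb Q[p_1]$, whereas [S1, Theorem 21.6] has a class of degree $7$.

The case $d=2$ can be checked without §5. Take $m=2$. Then $X$ is $\mathbb R^9$ with the quadratic forms $\pm l^2$ removed, where $l$ is linear. So $X\simeq S^8\setminus(\mathbb{RP}^2\sqcup\mathbb{RP}^2)$, which is a rational homology $7$-sphere by Alexander duality. The element $-1$ of $G=SO(3)\times\{\pm1\}$ preserves the orientation of $S^8$ and interchanges the two projective planes. It therefore acts by $-1$ on $H^7(X;\mathbb Q)$, and
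$$H_G^*(X;\mathbb Q)=H^*(BSO(3);\mathbb Q)=\mathbb Q[p_1].$$

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.

[BM] B. Botvinnik, I. Madsen, *The moduli space of generalized Morse functions*, arXiv:1004.2895.

[I] K. Igusa, *On the homotopy type of the space of generalized Morse functions*, Topology 23 (1984), 245–256.

[K] M. E. Kazarian, *Characteristic classes of Lagrangian and Legendre singularities*, Russian Math. Surveys 50:4 (1995), 701–726.

[Ma] J. N. Mather, *Stability of $C^\infty$ mappings, IV: Classification of stable germs by $\mathbb R$-algebras*, Publ. Math. IHÉS 37 (1969), 223–248.

[Mo] B. Morin, *Formes canoniques des singularités d'une application différentiable*, C. R. Acad. Sci. Paris 260 (1965), 5662–5665 and 6503–6506.

[MS] J. Milnor, J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.

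[S1] R. Sadykov, *Invariants of singular sets of smooth maps*, arXiv:1004.0460.

[S2] R. Sadykov, *Bordism groups of solutions to differential relations*, Algebr. Geom. Topol. 9 (2009), 2311–2347.

[Sz] A. Szűcs, *Cobordism of singular maps*, Geom. Topol. 12 (2008), 2379–2452.
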